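\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{uha}{Uniform Hypoellipticity Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bch}{\bar{\mathcal H}}
\newcommand{\Vol}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Global Gaussian Estimates for Hypoelliptic Differential Equations driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
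We determine when the density of a uniformly hypoelliptic equation, driven by a fractional Brownian motion with Hurst parameter $H>1/4$, obeys two-sided Gaussian bounds in the Cameron-Martin control distance $d_H$. For $H<1/2$ they hold on the whole space, with exponential constants arbitrarily close to the optimal value $1/2$. For $H>1/2$ the same is true at bounded distances, and on the whole space for elliptic equations. In general, for $H>1/2$, a Gaussian upper bound holds globally, but the global Gaussian lower bound is false. We replace it by a bound with exponent $d_H^{2H+1}$ at large distances, and show that the power $2H+1$ cannot be lowered.
\end{abstract}

\tableofcontents

\section{Introduction.}

Section \ref{s:back} describes the problem and the earlier work on it. Our theorems are stated in Section \ref{s:main}, and the ideas behind them are explained in Section \ref{s:strat}.

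\subsection{Background and motivation.}\label{s:back}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. We consider the rough differential equation
\begin{equation}\label{sde}
dX_t=\sum_{i=1}^dV_i(X_t)\,dB^i_t,\qquad X_0=x\in\R^N,\quad 0\le t\le1.
\end{equation}
For a nonempty word $a$ in the letters $1,\dots,d$, let $V_{[a]}$ be the corresponding iterated Lie bracket. The following hypothesis is in force throughout.

\begin{uha}
The $V_i$ belong to $C_b^\infty$, and there are $l_0\ge1$ and $c>0$ such that $\sum_{|a|\le l_0}\langle V_{[a]}(x),\eta\rangle^2\ge c|\eta|^2$ for all $x,\eta\in\R^N$.
\end{uha}

Then $X_t$ has a smooth density $p(t,x,\cdot)$, see \cite{CHLT}. Let $\rho$ be the sub-Riemannian distance of the $V_i$, with balls $B_\rho$. For $H=1/2$, Kusuoka and Stroock \cite{KS} proved that, for $t\le1$ and all $x,y$,
\begin{equation}\label{KS}
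\frac{c}{|B_\rho(x,\sqrt t)|}\,e^{-C\rho(x,y)^2/t}\le p(t,x,y)\le\frac{C}{|B_\rho(x,\sqrt t)|}\,e^{-c\rho(x,y)^2/t}.
\end{equation}

For $H\ne1/2$ there is no semigroup, and only parts of \eqref{KS} have been recovered. Upper bounds in the Euclidean distance appear in \cite{BOT,BNOT}, and a Gaussian upper bound on Carnot groups in \cite{BFO}. The Varadhan estimates of \cite{BOZ15} single out a control distance $d_H$ as the substitute for $\rho$. The work closest to ours is that of Geng, Ouyang and Tindel \cite{GOT}. They show that $d_H$ and $\rho$ are locally equivalent, and that $p(t,x,y)$ is at least a constant times the inverse volume of the ball of radius $t^H$, provided $t$ is small and $d_H(x,y)\le t^H$. They name Gaussian lower bounds as the next problem. In the same near-diagonal region, Geng and Wang \cite{GW} obtain an upper bound of this order for two-time densities.

At large distances, Euclidean Gaussian lower bounds for $H>1/2$ were studied in \cite{BKT}. Boedihardjo, Geng and Wang \cite{BGW} recently showed that ellipticity does not imply them, and found the optimal range of tail exponents of $|X_1-x|$ for elliptic equations. They also put forward, as a heuristic, the principle that these tails are dictated by $d_H$. This leaves the question of whether \eqref{KS} holds with $d_H$ in place of $\rho$. We answer it for every $H$.

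\subsection{Statement of main results.}\label{s:main}

Let $\bch$ be the Cameron-Martin space of $B$ on $[0,1]$, with norm $\|\cdot\|$. Write $\Phi(x;h)$ for the value at time $1$ of the solution of \eqref{sde} driven by $h$. Set
\[
d_H(x,y)=\inf\{\|h\|:\Phi(x;h)=y\},\qquad B_H(x,r)=\{y:d_H(x,y)<r\}.
\]
Our first result has the form of the Li-Yau heat kernel estimate \cite{LY}.

\begin{thm}\label{T1}
Let $\delta\in(0,1)$ and $K>0$. There is a constant $C$ such that, for all $t\in(0,1]$,
\[
\frac{C^{-1}}{|B_H(x,t^H)|}\exp\Big(-(1+\delta)\frac{d_H(x,y)^2}{2t^{2H}}\Big)\le p(t,x,y)\le\frac{C}{|B_H(x,t^H)|}\exp\Big(-(1-\delta)\frac{d_H(x,y)^2}{2t^{2H}}\Big)
\]
in each of the following cases:

\noindent(a) $1/4<H<1/2$, for all $x,y\in\R^N$;

\noindent(b) $H>1/2$ and $l_0=1$, for all $x,y\in\R^N$;

\noindent(c) $H>1/2$, for all $x,y\in\R^N$ with $d_H(x,y)\le K$.
\end{thm}

The lower bound of \cite{GOT} is the special case $d_H(x,y)\le t^H$. The example $X_t=x+B_t$ shows that the constant $1/2$ is optimal. The range left out by Theorem \ref{T1} is covered by our second result.

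\begin{thm}\label{T2}
Let $H>1/2$. There are $c,C>0$ such that, for all $t\in(0,1]$ and $x,y\in\R^N$, with $d_H=d_H(x,y)$,
\[
\frac{c}{|B_H(x,t^H)|}\exp\Big(-C\,\frac{d_H^2+d_H^{2H+1}}{t^{2H}}\Big)\le p(t,x,y)\le\frac{C}{|B_H(x,t^H)|}\exp\Big(-c\,\frac{d_H^2}{t^{2H}}\Big).
\]
\end{thm}

The additional term in the lower bound is necessary.

\begin{thm}\label{T3}
Let $H>1/2$ and $\eta>0$. There exist four uniformly hypoelliptic vector fields on some $\R^N$, and points $x_n,y_n$ with $d_H(x_n,y_n)\to\infty$, such that
\[
p(1,x_n,y_n)\le\exp\big(-d_H(x_n,y_n)^{2H+1-\eta}\big).
\]
\end{thm}

Together with \eqref{KS}, these theorems show that \emph{global two-sided Gaussian bounds in $d_H$ hold for all uniformly hypoelliptic systems if and only if $H\le1/2$}.

\begin{rem}
Theorem \ref{T3} differs in nature from the examples of \cite{BGW}. Those are elliptic, and the density is small there because $d_H$ is large, in agreement with Theorem \ref{T1}(b). In our example a cheap control exists, but the noisy equation cannot follow it.
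\end{rem}

\subsection{Strategy and outlook.}\label{s:strat}

Both halves of Theorem \ref{T1} come from one deterministic operation. We add a small finite dimensional correction to a given rough path, so that it has the same effect on the equation as another one. Removing the noise in this way, and using Borell's inequality as in \cite{CLL}, gives the upper bound. Compensating the noise, and using the Cameron-Martin formula, gives the lower bound. The correction is built from the Taylor approximation map of \cite{KS,GOT}.

For $H<1/2$ we can afford to correct on every cell of a partition adapted to the control. For $H>1/2$ this is too costly, because a fast control must then be stopped many times. The global upper bound uses instead a random partition, on whose cells the joint signature of time and noise can be reproduced cheaply. The counterexample uses a rigid curve (cf.\ \cite{Mon}) along which the errors made by the noise have a sign. Obstructions caused by a sign are familiar for diffusions with a drift \cite{BAL}.

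We do not know whether the constant $c$ in the exponent of the upper bound of Theorem \ref{T2} can be taken close to $1/2$. Nor do we know whether the loss $\eta$ in Theorem \ref{T3} can be removed.

\medskip\noindent\textbf{Organization of the paper.} Section \ref{s:pre} collects known facts, and Section \ref{s:tools} develops the tools common to all proofs. Section \ref{s:rough} treats $H<1/2$ and Section \ref{s:young} treats $H>1/2$. Theorem \ref{T3} is proved in Section \ref{s:ex}.

\medskip\noindent\textbf{Notation.} We assume $H\neq1/2$ and put $\ep=t^H$. By self-similarity, $p(t,x,\cdot)$ is the density of $X^\ep=\Phi(x;\ep B)$. Constants $c,C$ may depend on $H$, the vector fields and auxiliary exponents, but never on $x,y,\ep$ or the large parameters $R,n$. The increment of $h$ over an interval $I$ is $\Delta_Ih$, the flow over $I$ is $\Phi_I$, and $\Vol(x,r)=|B_\rho(x,r)|$.

\section{Preliminary results.}\label{s:pre}

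\subsection{The Cameron-Martin space.}

Up to equivalence of norms, $\bch$ is the Sobolev space $\{h\in W^{H+1/2,2}(0,1):h_0=0\}$; see \cite{Pic} and \cite[Section 2]{BGW}. The Faber-Schauder system is an unconditional basis of this space \cite[Chapter 3]{Tri}. Precisely,
\begin{equation}\label{FS}
\|h\|^2\asymp|h_1|^2+\sum_{J\text{ dyadic}}|c_J(h)|^2,\qquad c_{[s,u]}(h)=(u-s)^{-H}\Big(h_{\frac{s+u}2}-\frac{h_s+h_u}2\Big).
\end{equation}

A \emph{dyadic partition} $\pi$ is a finite partition of $[0,1]$ into dyadic intervals, called cells. The linear interpolation $h^\pi$ keeps $h_1$ and the $c_J$ for which $J$ strictly contains a cell, and discards the others. Hence $\|h^\pi\|\le C\|h\|$.

Let $b$ be a power of $2$, to be fixed in Lemma \ref{reg}. For dyadic $I$, let $E_I$ be the space of continuous paths which vanish to the left of $I$, are constant to its right, and are affine on each of its $b$ equal parts. It carries the uniform norm $|\cdot|$ and the Lebesgue measure given by the values at the $b$ nodes. Put $E=E_{[0,1]}$, $m=\dim E$ and $E_\pi=\bigoplus_{I\in\pi}E_I$. Let $\iota_I$ be the ramp rising linearly from $0$ to $1$ on $I$. Then $\|\iota_I\|\le C|I|^{-H}$, and for $k_I\in E_I$ the path $k_I-k_I(1)\iota_I$ only has coefficients with $J\subset I$. Therefore
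\begin{equation}\label{sum1}
\Big\|\sum_{I\in\pi}k_I\Big\|\le C\Big(\sum_{I\in\pi}|I|^{-2H}|k_I|^2\Big)^{1/2}+C\sum_{I\in\pi}|I|^{-H}|k_I(1)|.
\end{equation}
If $H>1/2$ and $\pi$ has $n$ equal cells, the bound $|c_J|\le n|J|^{1-H}\max|k_I|$ for $|J|>1/n$ gives
\begin{equation}\label{sum2}
\Big\|\sum_{I\in\pi}k_I\Big\|\le Cn^{H+1/2}\max_I|k_I|.
\end{equation}

If $H>1/2$, set $q=1$. If $H<1/2$, fix $q<2$ with $1-H<1/q<H+1/2$. Write $|h|_I$ for the $q$-variation of $h$ on $I$.

\begin{lem}\label{var}
(i) If $H<1/2$, then $\sum_{I\text{ dyadic}}|I|^{-2H}|h|_I^2\le C\|h\|^2$.

\noindent(ii) If $H>1/2$, put $e(I)=\iint_{I\times I}|\dot h_s-\dot h_u|^2|s-u|^{-2H}\,ds\,du$. Then $e$ is superadditive, $\|\dot h\|_{L^2}^2+e([0,1])\le C\|h\|^2$, and for every interval $I$,
\begin{equation}\label{poin}
\int_I\big|\dot h_s-|I|^{-1}\Delta_Ih\big|\,ds\le|I|^He(I)^{1/2}.
\end{equation}
In both cases $|h|_I\le C|I|^H\|h\|$ for dyadic $I$.
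\end{lem}

\begin{proof}
(i) Schauder functions of one generation have disjoint supports. With $\theta=H+\frac12-\frac1q>0$, H\"older's inequality thus gives
\[
|I|^{-H}|h|_I\le|I|^{-H}|\Delta_Ih|+C\sum_{j\ge0}2^{-j\theta}\Big(\sum_{J\subset I,\ |J|=2^{-j}|I|}|c_J|^2\Big)^{1/2}.
\]
The second term has $\ell^2$ norm in $I$ at most $C\|h\|$. For the first, the two halves of $I$ have increments $\frac12\Delta_Ih\pm|I|^Hc_I$. So $s_j=\sum_{|I|=2^{-j}}|I|^{-2H}|\Delta_Ih|^2$ satisfies $s_{j+1}=2^{2H-1}s_j+2^{2H+1}\sum_{|I|=2^{-j}}|c_I|^2$. As $2^{2H-1}<1$, we get $\sum s_j\le C\|h\|^2$.

(ii) The norm bound is the definition of the Sobolev norm, and \eqref{poin} follows from the Cauchy-Schwarz inequality. The last claim follows from (i), or from \eqref{poin} and $|\Delta_Ih|\le|I|^H\|h\|$.
\end{proof}

\subsection{Rough paths.}

The facts below are in \cite[Chapters 9--11 and 15]{FV}. Let $\alpha<H$ be close to $H$. We always require $\alpha>1/4$ and $\alpha+1/q>1$, and also $\alpha>1/2$ when $H>1/2$. Rough paths are geometric, and $\|\ba\|_I$ is the homogeneous $1/\alpha$-variation on $I$. The translate of $\ba$ by a path $k$ is written $\ba+k$. It satisfies $\|\ba+k\|_I\le C(\|\ba\|_I+|k|_I)$. On bounded sets, $\Phi_I(z;\ba+k)$ is Lipschitz in $(z,k)$.

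Fix $A$ and a Borel set $\Omega_0$ of probability at least $1/2$, such that each $w\in\Omega_0$ has a lift which commutes with Cameron-Martin translations and satisfies $\|w\|_I\le A|I|^\alpha$ for all $I$. Borell's inequality \cite{Bor} states that
\begin{equation}\label{borell}
\PP\big(B\notin\Omega_0+\{h:\|h\|\le R\}\big)\le e^{-R^2/2}.
\end{equation}

Fix $L\ge\max(l_0,4)$, and let $S(\ba)$ be the signature of $\ba$ truncated at level $L$. The Taylor map $F(u,z)$ of order $L$, defined for $u$ in the free nilpotent Lie algebra, satisfies
\begin{equation}\label{taylor}
|\Phi(z;\ba)-z-F(\log S(\ba),z)|\le C\|\ba\|_{[0,1]}^{L+1}
\end{equation}
on bounded sets of rough paths. By \cite{KS} (see \cite[Lemma 4.1]{GOT}), for small $u$ and small $\eta\in\R^N$ there is $\Psi(u,z,\eta)$, uniformly Lipschitz in $\eta$, with
\begin{equation}\label{psi}
\Psi(u,z,0)=u,\qquad F(\Psi(u,z,\eta),z)=F(u,z)+\eta.
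\end{equation}
The constants involve only bounds on derivatives of the $V_i$ and the constants in the hypoellipticity assumption.

\subsection{Sub-Riemannian scaling.}

We use the scaling theorem of Nagel, Stein and Wainger \cite{NSW}, in the quantitative form of \cite[Section 7.1]{SS}. Its constants depend only on the data just mentioned, so they are uniform on $\R^N$. Let $\mathbb B$ be the Euclidean unit ball and $Q=Nl_0$.

\begin{thm}\label{chart}
There is $\kappa_0\in(0,1]$ with the following property. For each $z$ and $\kappa\le\kappa_0$ there is a diffeomorphism $\Theta=\Theta_{z,\kappa}$ from $\mathbb B$ onto an open subset of $B_\rho(z,\kappa)$, with $\Theta(0)=z$ and $|\det\nabla\Theta|\asymp\Vol(z,\kappa)$. The pullbacks $W_i=\Theta^*(\kappa V_i)$ satisfy the uniform hypoellipticity assumption on $\mathbb B$, with all bounds independent of $z,\kappa$. Moreover $\Vol(z,\kappa_0)\asymp1$, and $\Vol(z,\theta\kappa)\ge c\,\theta^Q\Vol(z,\kappa)$ for $\theta\le1$.
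\end{thm}

We record some consequences. The local Chow estimate, applied to $V$ and to $W$, gives
\begin{equation}\label{chow}
\rho(z,z')\le C|z-z'|^{1/l_0},\qquad\rho(\Theta\xi,\Theta\xi')\le C\kappa|\xi-\xi'|^{1/l_0}
\end{equation}
for $|z-z'|\le1$ and $\xi,\xi'\in\frac12\mathbb B$. A driver of norm at most $c\kappa$ keeps the solution started from $z$ inside $\Theta(\frac14\mathbb B)$. Hence $\rho(z,\Phi_I(z;\ba))\le C\|\ba\|_I$ when $\|\ba\|_I$ is small. Cutting a control into pieces of small $q$-variation, we get
\begin{equation}\label{rhod}
\rho\le C(d_H+d_H^q).
\end{equation}
Conversely, $d_H\le C\rho$ when $\rho$ is small \cite{GOT}, and $d_H<\infty$ by Chow's theorem. Thus $|B_H(x,\ep)|\asymp\Vol(x,\ep)$ for $\ep\le1$. Finally, for $r,r'\le1$,
\begin{equation}\label{vol}
\Vol(y,r')\le C\Big(\frac{r+r'+\rho(x,y)}r\Big)^Q\Vol(x,r).
\end{equation}
This is the doubling property if the numerator is at most $\kappa_0$. Otherwise it follows from $\Vol(y,r')\le C$ and $\Vol(x,r)\ge cr^Q$.

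\section{From controls to densities.}\label{s:tools}

\subsection{Steering a rough path.}

For a path $\omega$ in $\R^d$, let $\Sigma(\omega)$ be the signature up to level $L$ of $s\mapsto(s,\omega_s)$. In the free nilpotent Lie algebra with generators $e_0,\dots,e_d$, let $\mathfrak i$ be the ideal generated by $e_1,\dots,e_d$. On paths defined on $[0,1]$, the map $\Sigma$ takes values in the manifold $\exp(\mathfrak i)\exp(e_0)$. Call $\omega$ \emph{regular} if $k\mapsto\Sigma(\omega+k)$, $k\in E$, is a submersion into this manifold at $k=0$. A \emph{loop} is a path with $\omega_0=\omega_1=0$. The next lemma is a form of the accessibility theorem of \cite{SJ}.

\begin{lem}\label{reg}
If $b$ is large enough, then $E$ contains a regular loop. It also contains a path with trivial signature at which $S|_E$ is a submersion.
\end{lem}

\begin{proof}
The right-trivialized derivative of $\Sigma$ in the direction $k$ is $\int\Ad_{\Sigma_{0,s}}dk_s$. As $k$ varies it spans $U(\omega)=\mathrm{span}\{\Ad_{\Sigma_{0,s}}e_i:i\ge1,\ s\}\subset\mathfrak i$.

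Among piecewise linear paths of arbitrary duration, choose $\omega$ with $\dim U(\omega)$ maximal. Appending another path $\omega'$ cannot enlarge $U(\omega)$. Hence $\Ad_{\Sigma(\omega)}^{-1}U(\omega)$ contains every $\Ad_{\Sigma(\omega')}e_i$, $i\ge1$. The span of these vectors is invariant under $\Ad_{\exp s(e_0+v)}$ for $s\ge0$ and $v\in\R^d$, hence under every $\mathrm{ad}\,e_j$. It is therefore $\mathfrak i$, and so $U(\omega)=\mathfrak i$.

This property survives small perturbations. It also survives rescaling time and adding a linear function, since these act by automorphisms. So we may take $\omega$ to be a loop on $[0,1]$ with dyadic break points, and it is regular for large $b$. Setting $e_0=0$ shows that $S|_E$ is a submersion at $\omega$. Doubling $b$ and appending the reversal of $\omega$ gives the second claim.
\end{proof}

\begin{prop}\label{steer}
There are $\lambda_0\in(0,1/2)$ and $C$, depending on $L$, such that the following holds. Let $\pi$ be a dyadic partition with $n$ cells, $\kappa\le\kappa_0$ and $0<\lambda\le\lambda_I\le\lambda_0$. Let $\ba,\bb$ be rough paths with $\|\ba\|_I,\|\bb\|_I\le\lambda_I\kappa/2$ for $I\in\pi$, and put $y=\Phi(x;\ba)$. Let $\mathcal K$ be the set of $k=\sum k_I\in E_\pi$ with
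\[
|k_I|\le C\lambda_I\kappa,\qquad|k_I(1)+\Delta_I\bb-\Delta_I\ba|\le C\lambda_I^{L+1}\kappa\qquad(I\in\pi).
\]
Then every point of $B_\rho(y,\lambda^{L+1}\kappa)$ equals $\Phi(x;\bb+k)$ for some $k\in\mathcal K$. Every Borel subset $D$ of this ball satisfies
\[
\Leb\{k\in\mathcal K:\Phi(x;\bb+k)\in D\}\ge\lambda^{Cn}\kappa^{mn}\frac{|D|}{\Vol(y,\kappa)}.
\]
\end{prop}

By reparametrization, the case $n=1$ applies on any dyadic interval.

\begin{proof}
\textit{Step 1: one cell.} Here we only assume that the two norms are at most $\lambda\kappa$. Divide the drivers by $\kappa$ and pass to the chart $\Theta_{x,\kappa}$. We may then suppose that $\kappa=1$, $x=0$ and the vector fields are the $W_i$. For small $\lambda_0$, all solutions below stay in $\frac12\mathbb B$.

As a rough path $\mathbf x$ tends to zero, the polynomial map $k\mapsto\log S(\mathbf x+k)$ on $E$ tends to $\log S|_E$. By Lemma \ref{reg} and the inverse function theorem, for all small $\mathbf x$ it has a bounded Lipschitz right inverse on a fixed neighbourhood of $0$, with uniform constants. Put $u_0=\log S(\ba)$ and dilate by a large multiple of $\lambda$. We obtain a map $u\mapsto k(u)\in E$ on $\{|u-u_0|\le\lambda^L\}$ with
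\[
\log S(\bb+k(u))=u,\qquad|k(u)|\le C\lambda,\qquad\mathrm{Lip}(k)\le C\lambda^{1-L}.
\]

For $|\eta|\le C_2\lambda^{L+1}$ put $k_\eta=k(\Psi(u_0,0,\eta))$. For $k'\in E$ with $|k'|\le\lambda^{L+1}$ put $G_{k'}(\eta)=\Phi(0;\bb+k_\eta+k')$. By \eqref{taylor} and \eqref{psi},
\[
|G_{k'}(\eta)-y-\eta|\le C_1\lambda^{L+1},
\]
where $C_1$ does not depend on $C_2$ once $\lambda_0$ is small. The first level of $\Psi(u_0,0,\eta)$ is within $C|\eta|$ of the increment of $\ba$, so $k_\eta+k'\in\mathcal K$. Since the $W_i$ are bounded, the target ball lies in a Euclidean ball of radius $C_3\lambda^{L+1}$ about $y$. Take $C_2=C_1+C_3$. By Brouwer's theorem, $G_{k'}$ covers the target ball.

The map $G_{k'}$ is $C\lambda^{1-L}$-Lipschitz, so $|G_{k'}^{-1}(D)|\ge\lambda^C|D|$. Integrate over $k'$ and apply Fubini's theorem. For some $\eta$, the set of $k'$ with $G_{k'}(\eta)\in D$ has measure at least $\lambda^{C'}|D|$. Translate this set by $k_\eta$. Undoing the scaling produces the factor $\kappa^m/\Vol(x,\kappa)$, and $\Vol(x,\kappa)\asymp\Vol(y,\kappa)$.

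\step{Step 2: several cells.} Let $z_I^-,z_I^+$ be the positions at the ends of $I$ of the solution driven by $\ba$. Suppose that earlier corrections have brought us to $z\in B_\rho(z_I^-,\lambda^{L+1}\kappa)$. Put in front of $\ba|_I$ a control of length less than $\lambda^{L+1}\kappa$ leading from $z$ to $z_I^-$. Apply Step 1 to this path and to $\bb|_I$, with parameter $\lambda_I$. Every point of $B_\rho(z_I^+,\lambda^{L+1}\kappa)$ can then be reached by an admissible $k_I$. By doubling, the admissible $k_I$ leading into this ball have measure at least $\lambda^C\kappa^m$. On the last cell use the target $D$ instead, and conclude by Fubini's theorem.
\end{proof}

\subsection{Upper and lower criteria for the density.}

\begin{lem}\label{up}
For every $\delta\in(0,1)$ there is $C_\delta$ such that, for $r\le\kappa_0\ep$,
\[
p(t,x,y)\le\frac{C_\delta}{\Vol(y,r)}\,\PP\big(\rho(X^\ep,y)<r\big)^{1-\delta}.
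\]
\end{lem}

\begin{proof}
Put $V^\ep_{[a]}=\ep^{|a|}V_{[a]}$, with words of length at most $l_0$. Let $X^\ep_s$ be the solution driven by $\ep B$, with Jacobian $\mathbf J_s$. Let $\mathcal H$ be the Hilbert space of Wiener integrands of $B$. We use the following result of Baudoin, Ouyang and Zhang \cite[Sections 3 and 4]{BOZ16}. There are processes $\beta_a^{a'}$ with
\[
\mathbf J_s^{-1}V^\ep_{[a]}(X^\ep_s)=\sum_{a'}\beta_a^{a'}(s)V^\ep_{[a']}(x).
\]
Put $\beta^a=(\beta^a_i)_{i\le d}\in\mathcal H$ and $M_{aa'}=\langle\beta^a,\beta^{a'}\rangle_{\mathcal H}$. Then $\beta(1)$, the $\beta^a$ and $M^{-1}$ are bounded in every Malliavin-Sobolev norm, uniformly in $x$ and $\ep$.

The Malliavin derivative is $\mathbf DX^\ep=\sum_a\mathbf J_1V^\ep_{[a]}(x)\beta^a$. Hence $u_a=\sum_{a',a''}\beta_a^{a'}(1)(M^{-1})_{a'a''}\beta^{a''}$ satisfies $\langle\mathbf DX^\ep,u_a\rangle_{\mathcal H}=V^\ep_{[a]}(X^\ep)$. Repeated integration by parts and H\"older's inequality give, for test functions $\phi$,
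\[
\big|\E\big[(V^\ep_{[a_1]}\cdots V^\ep_{[a_j]}\phi)(X^\ep)\big]\big|\le C_{j,\delta}\|\phi\|_\infty\PP(X^\ep\in\operatorname{supp}\phi)^{1-\delta}.
\]
This remains true with $V^r$ in place of $V^\ep$, because $r\le\ep$.

Now work in the chart $\Theta_{y,r}$. Each coordinate derivative is a combination of the $W_{[a]}$ with uniformly smooth coefficients. So the derivatives up to order $N$ of $(p\circ\Theta)|\det\nabla\Theta|$ have $L^1(\mathbb B)$ norm at most $C_\delta\PP(X^\ep\in\Theta(\mathbb B))^{1-\delta}$. The embedding $W^{N,1}(\mathbb B)\subset L^\infty(\mathbb B)$ concludes the proof.
\end{proof}

\begin{lem}\label{low}
Let $g\in\bch$, and let $\mathcal Q$ be a set of finite positive measure in a $j$-dimensional subspace of $\bch$. Suppose that for all small balls $D$ centred at $y$ and all $w\in\Omega_0$,
\[
\Leb\{k\in\mathcal Q:\|g+k\|\le R,\ \Phi(x;\ep(w+g+k))\in D\}\ge\mu\,\Leb(\mathcal Q)\,|D|.
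\]
Then $p(t,x,y)\ge\frac\mu4\exp\big(-R^2/2-2R\sqrt{j+1}\big)$.
\end{lem}

\begin{proof}
Let $\Omega_1\subset\Omega_0$ be the event on which the Gaussian projection of $B$ onto the span of $g$ and $\mathcal Q$ has norm at most $2\sqrt{j+1}$. By Chebyshev's inequality, $\PP(\Omega_1)\ge1/4$. For $k\in\mathcal Q$ with $\|g+k\|\le R$, the Cameron-Martin formula gives
\[
\PP(X^\ep\in D)\ge e^{-R^2/2-2R\sqrt{j+1}}\,\PP\big(\Omega_1,\ \Phi(x;\ep(B+g+k))\in D\big).
\]
Average over $\mathcal Q$, divide by $|D|$, and shrink $D$.
\end{proof}

\subsection{Reduction of Theorem \ref{T1}.}\label{s:red}

It suffices to prove the following two statements, for every small $\delta$ and all $R\ge R_0(\delta)$.

\medskip\noindent\textbf{(U)} If $w\in\Omega_0$, $\|h\|\le R$ and $\rho(\Phi(x;\ep(w+h)),y)<\ep R^{-C}$, then $d_H(x,y)\le(1+\delta)\ep R$.

\smallskip\noindent\textbf{(L)} If $y=\Phi(x;\ep h)$ and $\|h\|\le R$, then $p(t,x,y)\ge\Vol(x,\ep)^{-1}e^{-(1+\delta)R^2/2}$.

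\medskip
Indeed, let $R=d_H(x,y)/((1+2\delta)\ep)$. If $R\ge R_0$, then (U) and \eqref{borell} give $\PP(\rho(X^\ep,y)<\ep R^{-C})\le e^{-R^2/2}$. Apply Lemma \ref{up}. By \eqref{rhod} and \eqref{vol}, replacing $\Vol(y,\ep R^{-C})$ by $\Vol(x,\ep)$ costs only a power of $R$. This proves the upper bound. If $R<R_0$, use Lemma \ref{up} with $r=\kappa_0\ep$ and bound the probability by $1$. The lower bound is (L) with $R=\max(R_0,1+d_H(x,y)/\ep)$.

\section{The rough case: proof of Theorem \ref{T1}(a).}\label{s:rough}

Let $H<1/2$. Choose $\beta\in(0,1/4)$ and $\gamma$ with $(1+\beta)q<\gamma<2$. Then choose $\alpha$ with $\gamma+12(H-\alpha)<2$, and $L\ge5/\beta$. We first remove the fine structure of a control, at almost no cost in norm.

\begin{lem}\label{part}
Let $\delta>0$, let $R$ be large, and let $\|h\|\le R$. There are a dyadic partition $\pi$ and a path $g$, equal to $h$ at the endpoints of the cells, such that:

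\noindent(i) $\pi$ has at most $R^\gamma$ cells, with lengths in $[R^{-6},R^{-1}]$;

\noindent(ii) $\|g\|\le(1+\delta)R$;

\noindent(iii) $|h|_I+|g|_I\le4R^{-\beta}$ on each cell, and $\sum_{I\in\pi}|I|^{-2H}(|h|_I^2+|g|_I^2)\le\delta^2R^2$.
\end{lem}

\begin{proof}
Let $\pi_0$ be uniform with mesh in $(1/(2R),1/R]$. Given $\pi_j$, let $h^j$ be the orthogonal projection of $h$ onto the orthogonal complement of the paths vanishing at the nodes of $\pi_j$. Then $\|h^j\|\le R$, and $h^j=h$ at these nodes. To obtain $\pi_{j+1}$, bisect every cell, and then keep bisecting any cell on which $|h|_I$ or $|h^j|_I$ exceeds $R^{-\beta}$.

Suppose $\|f\|\le R$. By Lemma \ref{var}, a dyadic interval with $|f|_I>R^{-\beta}$ has length at least $cR^{-5}$. By superadditivity of $|f|_I^q$, each generation contains at most $CR^{(1+\beta)q}$ such intervals. So for fixed $M$ and large $R$, all $\pi_j$ with $j\le M^2$ satisfy (i).

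The projections are nested. By Pythagoras' theorem there is $i\le M^2-M$ such that $\|h^j-h^i\|\le R/\sqrt M$ for $i<j\le i+M$. Put $f=h^i$. No two of the partitions share a cell. By Lemma \ref{var}(i), some $j$ in this range therefore has
\[
\sum_{I\in\pi_j}|I|^{-2H}(|h|_I^2+|f|_I^2)\le CR^2/M.
\]
Take $\pi=\pi_j$ and $g=f+(h-f)^\pi=f+(h^j-f)^\pi$. Then $\|g\|\le R+CR/\sqrt M$, and $|g|_I\le2|f|_I+|h|_I$ on each cell. It remains to take $M$ large.
\end{proof}

We now prove (U) and (L). Apply the lemma to $h$, and let $n\le R^\gamma$ be the number of cells. Put
\[
\kappa=\kappa_0\ep,\qquad\lambda_I=C_0(|h|_I+|g|_I+|I|^\alpha),\qquad\lambda=R^{-3},
\]
with a large constant $C_0$. Then $\lambda\le\lambda_I\le CR^{-\beta}$. For $w\in\Omega_0$, \eqref{FS} and (i) give $\|w^\pi\|^2\le CR^{\gamma+12(H-\alpha)}=o(R^2)$. Likewise,
\[
\sum_{I\in\pi}|I|^{-2H}\lambda_I^2\le C\delta^2R^2+o(R^2),\qquad\sum_{I\in\pi}|I|^{-H}\lambda_I^{L+1}\le CR^{5-\beta(L+1)}=o(1).
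\]
In both applications of Proposition \ref{steer} below, $\ba$ and $\bb$ have equal increments on each cell. Hence \eqref{sum1} gives
\begin{equation}\label{cost}
\|k\|\le C\delta\ep R\qquad\text{for all }k\in\mathcal K,
\end{equation}
with $C$ independent of $\delta$.

\step{Proof of (U).} Take $\ba=\ep(w+h)$ and $\bb=\ep(g+w^\pi)$. Every $y$ within $\rho$-distance $\lambda^{L+1}\kappa$ of $\Phi(x;\ba)$ equals $\Phi(x;\bb+k)$ for some $k\in\mathcal K$. By (ii) and \eqref{cost}, $d_H(x,y)\le(1+C\delta)\ep R$.

\step{Proof of (L).} Take $\ba=\ep h$ and $\bb=\ep(w+g-w^\pi)$. For $k\in\mathcal K$, the path $\tilde k=k/\ep-w^\pi$ belongs to the fixed set $\mathcal Q=\{\sum k_I\in E_\pi:|k_I|\le C\}$. Also $\|g+\tilde k\|\le(1+C\delta)R$ and $\bb+k=\ep(w+g+\tilde k)$. By Proposition \ref{steer}, Lemma \ref{low} applies with $\mu=R^{-Cn}/\Vol(y,\kappa)$. Thus
\[
p(t,x,y)\ge\frac1{\Vol(y,\kappa)}\exp\Big(-(1+C\delta)^2\frac{R^2}2-CR\sqrt n-Cn\log R\Big).
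\]
The last two terms are $o(R^2)$, and $\Vol(y,\kappa)\le CR^{2Q}\Vol(x,\ep)$. As $\delta$ is arbitrary, Theorem \ref{T1}(a) is proved. \qed

\section{The Young case: proofs of Theorems \ref{T2} and \ref{T1}(b), (c).}\label{s:young}

From now on $H>\alpha>1/2$, and $\|\cdot\|_\alpha$ is the H\"older seminorm.

\subsection{The global lower bound.}

Write $\rho=\rho(x,y)$. Let $\ba$ be a constant speed control from $x$ to $y$ of length at most $\rho+\ep$. Let $\bb=\ep w$ with $w\in\Omega_0$. Use $n$ equal dyadic cells, $\lambda=\lambda_I=\lambda_0$, and
\[
\kappa=2\lambda_0^{-1}\big((\rho+\ep)/n+A\ep n^{-\alpha}\big).
\]
We can choose $n\asymp1+\rho$ so that $\kappa\le\kappa_0$. By Proposition \ref{steer} and \eqref{sum2}, Lemma \ref{low} applies with
\[
g=0,\qquad\mathcal Q=\{|k_I|\le C\kappa/\ep\},\qquad\mu=c^n/\Vol(y,\kappa),\qquad R=Cn^{H+1/2}\kappa/\ep.
\]
Here $cn\le R^2\le C(1+\rho)^{2H-1}(1+\rho/\ep)^2$. Using \eqref{vol}, we obtain
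\[
p(t,x,y)\ge\frac c{\Vol(x,\ep)}\exp\Big(-C\,\frac{\rho^2+\rho^{2H+1}}{\ep^2}\Big).
\]
Since $\rho\le Cd_H$ by \eqref{rhod}, the lower bound of Theorem \ref{T2} follows.

\subsection{The global upper bound.}

\begin{prop}\label{tail}
For large $R$, we have $d_H(x,X^\ep)\le C\ep R$ outside an event of probability at most $Ce^{-R^2}$.
\end{prop}

By \eqref{FS} applied to a concatenation, $d_H(x,y)\le C(d_H(x,z)+d_H(z,y))$. So $\rho(X^\ep,y)<c\ep$ implies $d_H(x,y)\le C(d_H(x,X^\ep)+\ep)$. The upper bound of Theorem \ref{T2} therefore follows from Proposition \ref{tail}, Lemma \ref{up} and \eqref{vol}.

\begin{proof}[Proof of Proposition \ref{tail}]
Fix an integer $\nu\ge2/(1-H)$, and then $L$ with $(\alpha-\frac12)L\ge\nu l_0$. The $b$-adic intervals form a tree with root $[0,1]$. For a node $I=[s,s+|I|]$ define the loop
\[
\omega_I(u)=|I|^{-H}\big(B_{s+u|I|}-B_s-u\,\Delta_IB\big),\qquad0\le u\le1.
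\]
All these loops have the same law. Write $\omega_I=\xi_I+\omega_I'$, where $\xi_I$ is the linear interpolation at the points $j/b$. It lies in the space $E^\circ$ of loops in $E$. The $\xi_I$ encode disjoint groups of Schauder coefficients of $B$, and $\omega'_I$ depends only on the $\xi_J$ with $J\subsetneq I$.

Put $n=\lceil8R^2\rceil$. Subtrees always contain the root. There are at most $(eb)^n$ subtrees with $n$ nodes.

\step{Step 1: large loops are rare.} Ciesielski's theorem \cite{Cie} gives $\|\omega_I\|_\alpha\le C\sup_{J\subset I}(|J|/|I|)^{H-\alpha}|c_J(B)|$, with $J$ dyadic. Hence the loops formed from $h\in\bch$ satisfy $\sum_I\|\omega_I\|_\alpha^2\le C\|h\|^2$.

For a subtree $\mathcal S$ with $n$ nodes, $(\sum_{I\in\mathcal S}\|\omega_I\|_\alpha^2)^{1/2}$ is thus a seminorm of $B$ which is $C$-Lipschitz along $\bch$. Its mean is at most $C\sqrt n$. By Gaussian concentration and a union bound, there is $A_1$ such that, with probability at least $1-e^{-n}$,
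\begin{equation}\label{tree}
\sum_{I\in\mathcal S}\|\omega_I\|_\alpha^2\le A_1^2n\qquad\text{for every subtree $\mathcal S$ with $n$ nodes}.
\end{equation}

\step{Step 2: most loops can be imitated.} Give the $\alpha$-H\"older loops the $C^{\alpha'}$ topology, where $1/2<\alpha'<\alpha$. Call $\omega$ \emph{$M$-tame} if $\Sigma(\omega)=\Sigma(k)$ for some loop $k$ which is affine on $2^M$ equal pieces and bounded by $M$. Let $\mathcal O_M$ be the interior of the set of $M$-tame loops.

Every regular loop $\omega$ belongs to some $\mathcal O_M$. Indeed, let $\tilde\omega$ be a fine dyadic interpolation of $\omega$. By the implicit function theorem, $\{\Sigma(\tilde\omega+k):k\in E,\ |k|\le1\}$ contains a neighbourhood of $\Sigma(\omega)$. A path with the same $\Sigma$ as a loop is itself a loop, and the claim follows.

For a fixed loop $\omega'$, the path $\xi+\omega'$ is regular for almost every $\xi\in E^\circ$. To see this, note that regularity is the nonvanishing of a Gram determinant which is polynomial in $\xi$. Regularity is open and invariant under scalar multiplication. So the determinant is nonzero at large multiples of the loop of Lemma \ref{reg}.

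It follows that the upper semicontinuous functions
\[
\omega'\mapsto\Leb\{\xi\in E^\circ:|\xi|\le CA_1,\ \xi+\omega'\notin\mathcal O_M\}
\]
decrease to $0$ as $M\to\infty$. By Dini's theorem, they are at most any prescribed $\theta>0$ on the compact set $\{\|\omega'\|_\alpha\le CA_1\}$, once $M$ is large.

Call a node \emph{wild} if $\|\omega_I\|_\alpha\le2A_1$ and $\omega_I\notin\mathcal O_M$. Fix $j$ nodes, and condition on all Schauder coefficients outside their groups. The remaining ones are Gaussian, and their precision matrix is the Gram matrix in $\bch$ of the corresponding basis functions. By \eqref{FS}, their density is at most $C^j$. Integrating out the $\xi_I$ with the longest intervals first, we find that all $j$ nodes are wild with probability at most $(C\theta)^j$.

Fix $\theta$, and hence $M$, so that $(2eb)^n(C\theta)^{n/2}\le e^{-n}$. With probability at least $1-e^{-n}$, every subtree with $n$ nodes then has fewer than $n/2$ wild nodes.

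\step{Step 3: a stopping partition.} Work on the events of Steps 1 and 2. Assume also $\|B\|_\alpha\le CR$, which fails with probability at most $e^{-R^2}$. Starting from the root, split $I$ into its $b$ children whenever $|I|>R^{-2}$, or $\|\omega_I\|_\alpha>2A_1$, or $I$ is wild. In a subtree with $n$ nodes, these three reasons account for at most $n/4$, at most $n/4$, and fewer than $n/2$ nodes. So fewer than $n$ nodes are split. We obtain a partition $\pi$ with at most $bn$ cells, on each of which $\omega_I$ is $M$-tame.

On each cell, replace $\omega_I$ by its piecewise linear imitation. This turns $B$ into a path $g$. By \eqref{FS} and \eqref{tree}, $\|g\|\le CR$. On a cell, $B$ is a linear image of $(u,\omega_I(u))$. So $g$ and $B$ have the same signature up to level $L$ on each cell.

\step{Step 4: removing the Taylor errors.} On a cell we have $R\le|I|^{-1/2}$. Hence $\|B\|_I$ and $|g|_I$ are at most $C|I|^{\alpha-1/2}$, and $|\dot g|\le C/|I|$ on $I$. By \eqref{taylor}, \eqref{chow} and the choice of $L$,
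\[
\rho\big(\Phi_I(z;\ep B),\Phi_I(z;\ep g)\big)\le C\ep|I|^\nu\qquad\text{for all }z.
\]
Let $I'$ be the last dyadic subinterval of $I$ of length $|I|^\nu$. Apply Proposition \ref{steer} on $I'$ with $\lambda=\lambda_0$, $\kappa=C\ep|I|^{\nu-1}$ and $\bb=\ep g$. For $\ba$, take $\bb$ followed by a short control joining the two points above. We get $k_I\in E_{I'}$ with $\Phi_I(z;\ep g+k_I)=\Phi_I(z;\ep B)$ and
\[
\|k_I\|\le C\ep|I|^{\nu-1-\nu H}\le C\ep|I|.
\]
Doing this on successive cells gives a control from $x$ to $X^\ep$ of norm at most $C\ep R+C\ep$.
\end{proof}

\subsection{Sharp constants.}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Choose $\gamma\in(1/H,2)$, and then $\alpha$ with $\gamma(H+\frac12-\alpha)<1$. Use $n\asymp R^\gamma$ equal dyadic cells, and put $r=n^{-\alpha}$. Let $\|h\|\le R$ and $w\in\Omega_0$. Let $\ba,\bb$ be the paths $\ep h$ and $\ep(w+h)$, in either order. On each cell they have norm $o(1)$ as $R\to\infty$, and their difference has norm at most $A\ep r$.

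If $|z-\tilde z|\le\ep r$, then $|\Phi_I(z;\ba)-\Phi_I(\tilde z;\bb)|\le C\ep r$. On $\{v\in\R^d:|v|\le C'r\}$, the map $v\mapsto\Phi_I(\tilde z;\bb+\ep v\iota_I)$ has derivative $\ep(V(\tilde z)+o(1))$. The matrix $V(\tilde z)$ has a uniformly bounded right inverse. Apply the inverse function theorem on the translates of $(\ker V(\tilde z))^\perp$. For large $C'$, the map covers the Euclidean ball of radius $\ep r$ about $\Phi_I(z;\ba)$. Moreover, the preimage of a subset $D$ of this ball has measure at least $cr^d(\ep r)^{-N}|D|$.

Iterate over the cells, as in Proposition \ref{steer}. By \eqref{sum2}, the total correction $\sum v_I\iota_I$ has norm at most $Cn^{H+1/2}r=o(R)$. The choice $\bb=\ep h$ gives (U). The choice $\bb=\ep(w+h)$ gives (L), by Lemma \ref{low} with $g=h$ and $\mu=c^n\ep^{-N}$, since $\Vol(x,\ep)\ge c\ep^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
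When $d_H(x,y)\le R_0\ep$, the lower bound follows from Theorem \ref{T2}. In the other cases, Section \ref{s:red} uses (U) and (L) only for $\ep R\le K+1$. We assume this, and let $\|h\|\le R$ and $w\in\Omega_0$.

For every interval $I$ and $\rho(z,z')\le\ep$, we claim that
\begin{equation}\label{stab}
\rho\big(\Phi_I(z;\ep(w+h)),\Phi_I(z';\ep h)\big)\le C_K\,\ep R^{1-1/l_0},
\end{equation}
and that the same holds for the inverse flows. If $\ep R\le c$, use a chart of scale $C\ep R$. In it the two points are $O(1/R)$ apart, by Lipschitz continuity of the solution map. If $\ep R>c$, they are $O_K(1/R)$ apart in the original coordinates. In both cases \eqref{chow} gives \eqref{stab}.

Fix a small dyadic length $\tau$, depending on $\delta$ and $K$. Since $\int|\dot h|\le CR$, there is a dyadic $I=[t_0,t_1]$ of length $\tau$ with $|h|_I\le C\tau R$. Put $\bb=\ep h$ for (U), and $\bb=\ep(w+h)$ for (L). Define
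\[
z=\Phi_{[0,t_0]}(x;\bb),\qquad z'=\Phi_{[t_1,1]}(\cdot\,;\bb)^{-1}(y).
\]
Compare these points with the solution driven by the other of the two paths, which ends within distance $\ep$ of $y$. For large $R$, \eqref{stab} gives $\rho(z,z')\le C\tau\ep R$, with $C$ independent of $\tau$ and $K$.

Apply Proposition \ref{steer} on $I$ with $\lambda=\lambda_0$ and $\kappa=C\tau\ep R\le\kappa_0$, taking for $\ba$ a short control from $z$ to $z'$. The corrections have norm at most $C\tau^{1-H}\ep R$, which is less than $\delta\ep R$ for small $\tau$. This proves (U).

For (L), the flow over $[t_1,1]$ is bi-Lipschitz with constant $C_K$, and $\Vol(z',\kappa)\le CR^Q\Vol(x,\ep)$. So Lemma \ref{low} applies with $g=h$, $\mathcal Q=\{k\in E_I:|k|\le C\tau R\}$ and $\mu=c_KR^{-Q}/\Vol(x,\ep)$. As $\delta$ is arbitrary, (L) follows.
\end{proof}

\section{Failure of the Gaussian lower bound: proof of Theorem \ref{T3}.}\label{s:ex}

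\subsection{The system.}

Take $\gamma>0$ small and $\alpha$ close to $H$, so that
\begin{equation}\label{par}
11\gamma<\eta,\quad2H+3\gamma\le3,\quad\alpha^2>H-\tfrac12,\quad(2H+\gamma)(1-\alpha)\le\alpha-5\gamma.
\end{equation}
The last condition can be met because $H>1/2$. Let $J=\lceil2H/\gamma\rceil$. Choose integers $M=j_1>\dots>j_J$ with
\[
\gamma j_J\ge115,\qquad\gamma j_r\ge15+6j_{r+1}\quad(r<J).
\]

Let $f\in C_b^\infty(\R)$ satisfy $f(z)=z$ for $|z|\le3$, $f(z)\operatorname{sgn}z\ge1$ for $|z|\ge1$, and $\inf(|f'|+|f''|)>0$. Then $f^2$ has the last property too. For $1\le i\le M$, put $f_i=f^2$ if $i-1\in\{j_2,\dots,j_J\}$, and $f_i=f$ otherwise.

The intervals $[i\log^2i,\,i\log^2i+1]$, $i\ge100$, are called \emph{gates}. The intervals between them are called \emph{gaps}. Let $\chi(\xi,\zeta)=\chi_1(\xi)\chi_2(\zeta)$, where both factors are smooth with values in $[0,1]$. Here $\chi_1$ consists of translates of one nonzero bump, one inside each gate, while $\chi_2$ is supported in $[-1,1]$ and $\chi_2(0)=1$. Let $\theta\in C_b^\infty$ satisfy $|\theta|\le1$. On each gap, with midpoint $\xi^*$, let $\theta=-1$ to the left of $\xi^*-1$ and $\theta=1$ to the right of $\xi^*+1$.

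The state is $X=(\xi,z_0,\dots,z_M,\zeta,u)$, and the equation is
\begin{equation}\label{ex}
\begin{aligned}
d\xi&=dB^1,\qquad dz_0=dB^2,\qquad dz_i=f_i(z_{i-1})\,d\xi\quad(1\le i\le M),\\
d\zeta&=\big(\theta(\xi)f(\zeta)+f(\zeta)^2+f(z_M)^2\big)\,d\xi,\\
du&=\chi(\xi,\zeta)\,d\xi+\cos u\,dB^3+\sin u\,dB^4.
\end{aligned}
\end{equation}
The last two terms are a periodic barrier, of the kind behind the examples of \cite{BGW}. Because of them, $u$ can advance cheaply only when $\xi$ passes a gate with $|\zeta|\le1$.

The vector fields are uniformly hypoelliptic. Indeed, $V_2=\partial_{z_0}$. Bracketing $V_1$ once and twice with $\partial_{z_{i-1}}$ gives $f_i'\partial_{z_i}$ and $f_i''\partial_{z_i}$. Inductively, each $\partial_{z_i}$, and then $\partial_\zeta$, is a $C_b^\infty$ combination of brackets of bounded length. So are $\partial_u=\cos u\,V_3+\sin u\,V_4$ and finally $\partial_\xi$.

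Let $x_n=(n^3,0,\dots,0)$, and let $y_n$ be the endpoint of the control $s\mapsto(C_0sn\log^2n,0,0,0)$. Along it the $z_i$ and $\zeta$ vanish. For large $C_0$, the $u$-coordinate of $y_n$ exceeds $10n+1$. Hence
\[
cn\le d_H(x_n,y_n)\le Cn\log^2n.
\]
Put $R=n^{H+1/2-5\gamma}$. We shall prove that, for large $n$,
\begin{equation}\label{goal}
\PP(u_1\ge10n)\le2e^{-R^2/2}.
\end{equation}
By Lemma \ref{up}, this gives $p(1,x_n,y_n)\le Ce^{-R^2/4}$, and Theorem \ref{T3} follows.

\subsection{Passing a gap.}

In view of \eqref{borell}, consider a path $B=w+h$ with $w\in\Omega_0$, $\|h\|\le R$ and $u_1\ge10n$. Then $\|B\|_\alpha\le n^2$, so all gaps visited have length comparable to $\log^2n$. Below, $n$ is large and all $o(1)$ terms are uniform. For a path $Z$, let $[Z]_U$ be the sum of its uniform norm and its $1/\alpha$-variation on $U$.

The first hitting times of $0,10,\dots,10n$ by $u$ delimit $n$ intervals. By Lemma \ref{var}, at least $n/4$ of these intervals $T$ satisfy
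\[
|T|\le4/n,\qquad e(T)\le CR^2/n,\qquad|h|_T\le CR/n.
\]
Fix such a $T$, and let $(v_1,\dots,v_4)=\Delta_Th/|T|$. By \eqref{poin}, $h$ differs from its chord on $T$ by at most $Cn^{-5\gamma}$ in $1$-variation. Also $\|w\|_T\le Cn^{-\alpha}$ and $\|B\|_T\le Cn^{H-1/2}$. The standard bound for Young equations and \eqref{par} give $\|X\|_T\le Cn^{(H-1/2)/\alpha}=o(n^\alpha)$. By Young's inequality, for $G\in C_b^\infty$ and $s<s'$ in $T$,
\begin{equation}\label{crude}
[G(X)]_T\le n,\qquad\int_s^{s'}G(X)\,dB^i=v_i\int_s^{s'}G(X_r)\,dr+o(1).
\end{equation}
Write $v=v_1$. There is an affine function $\bar\xi$ of slope $v$ with $[\xi-\bar\xi]_T\le Cn^{-5\gamma}$.

The next lemma says that, where $\xi$ is nearly increasing, the integral of a square against $d\xi$ is positive up to an error of high order. Fix a smooth probability density $\psi$ supported in $[-1,1]$, and put $\psi_a=a^{-1}\psi(\cdot/a)$.

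\begin{lem}\label{pos}
Let $U\subset T$ be an interval and $n^{-3}\le a\le1$. Let $\tilde\xi$ be an increasing affine function with $[\xi-\tilde\xi]_U\le a/10$. Let $G\in C_b^\infty$ be a possibly vector valued function of $(\xi,z_j,\dots,z_M,\zeta)$, with $j\ge1$. Let $0\le\varphi_0\le1$ be supported in $\tilde\xi(U)$, at distance at least $3a$ from its ends, and put $\varphi=\varphi_0*\psi_a$. Let $U'\subset U$ be an interval with $|\tilde\xi(U')|\le6$, such that $\varphi_0=1$ within distance $3a$ of $\tilde\xi(U')$. Then, for large $n$,
\[
\int_U\varphi(\xi)|G(X)|^2\,d\xi\le a^{2j}\quad\Longrightarrow\quad[G(X)]_{U'}\le n^7a^j.
\]
\end{lem}

\begin{proof}
For $\sigma\in\operatorname{supp}\varphi_0$, let $U_\sigma=\tilde\xi^{-1}[\sigma-3a,\sigma+3a]$. For $i<j$, the function $V_1^iG$ depends on neither $z_0$ nor $u$. Hence $d(V_1^iG(X))=V_1^{i+1}G(X)\,d\xi$. Iterating, we get $G(X)=P(\xi)+\mathcal R$ on $U_\sigma$. Here $P$ is a polynomial of degree less than $j$, and $\mathcal R$ is the $j$-fold integral of $V_1^jG(X)$ against $d\xi$. The variation $\|\xi\|_{U_\sigma}$ is at most $7a$, so \eqref{crude} gives $[\mathcal R]_{U_\sigma}\le Cna^j$.

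Let $|P|$ be the maximum of $P$ in norm on $[\sigma-4a,\sigma+4a]$. Then $[P(\xi)]_{U_\sigma}\le C|P|$. During $U_\sigma$, the path $\xi$ crosses $[\sigma-a,\sigma+a]$ from left to right, and it avoids this interval during the rest of $U$. The chain rule and the equivalence of norms on polynomials give $\int_{U_\sigma}\psi_a(\xi-\sigma)|P(\xi)|^2d\xi\ge c|P|^2$. By Young's inequality, the terms containing $\mathcal R$ are at most $C(|P|[\mathcal R]+[\mathcal R]^2)$ in absolute value. Therefore
\[
\int_U\psi_a(\xi-\sigma)|G(X)|^2\,d\xi\ge c\,[G(X)]_{U_\sigma}^2-Cn^2a^{2j}.
\]
Integrate against $\varphi_0(\sigma)\,d\sigma$, whose mass is at most $n$. This gives $\int\varphi_0(\sigma)[G(X)]^2_{U_\sigma}d\sigma\le Cn^3a^{2j}$.

Cut $U'$ into at most $7/a$ pieces of $\tilde\xi$-length at most $a$. Each piece lies in $U_\sigma$ for a range of $\sigma$ of length $a$ on which $\varphi_0=1$. Summing over the pieces gives $[G(X)]_{U'}\le Ca^{-3/2}n^{3/2}a^j\le n^7a^j$.
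\end{proof}

\begin{lem}\label{gap}
We have $v\ge cn$, and there is a gap midpoint $\xi^*$ such that $T_0=\bar\xi^{-1}[\xi^*-3,\xi^*+3]$ is contained in $T$ and
\[
[z_M]_{T_0}\le n^{8-3\gamma M},\qquad\max_{0\le i\le M}\sup_{T_0}|z_i|=o(1).
\]
\end{lem}

\begin{proof}
During $T$, the coordinate $u$ increases by $10>3\pi$. It must therefore cross upwards an interval of length $\pi$ on which $v_3\cos u+v_4\sin u\le0$. By \eqref{crude}, $v\int_T\chi\,dr\ge\pi-o(1)$. Hence $v\ge cn$. A single gate contributes at most $1+o(1)$ to this integral. So there are times $t_1<t_2$ in $T$ at which $\xi$ lies in two different gates and $|\zeta|\le1$.

The coefficient of $d\xi$ in the equation for $\zeta$ is nonnegative when $|\zeta|\ge1$. By \eqref{crude}, $\zeta$ can cross neither $[1,2]$ nor $[-2,-1]$ downwards. Thus $|\zeta|\le2$, and $f(\zeta)=\zeta$, throughout $U=[t_1,t_2]$.

Pick a gap crossed during $U$, with midpoint $\xi^*$, and put $\Gamma(\xi)=\int_{\xi^*}^\xi\theta$. On the gap, $\Gamma(\xi)\ge|\xi-\xi^*|-2$. On $U$ we have
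\[
d(e^{-\Gamma(\xi)}\zeta)=|G(X)|^2\,d\xi,\qquad G=e^{-\Gamma(\xi)/2}\big(f(\zeta),f(z_M)\big).
\]
The derivatives of $G$ are bounded on the gap, uniformly in $n$, and only these values are used. Let $\varphi_0$ be a standard cutoff, equal to $1$ on the gap at distance at least $2$ from its ends, and supported at distance at least $1$ from them. Take $a=n^{-3\gamma}$. The function $e^{-\Gamma}$ is at most $e^{-c\log^2n}$ on the support of $\varphi'$. Hence
\[
\int_U\varphi(\xi)|G(X)|^2d\xi=-\int_U\varphi'(\xi)e^{-\Gamma(\xi)}\zeta\,d\xi\le n^Ce^{-c\log^2n}\le a^{2M}.
\]
Lemma \ref{pos} gives $[f(z_M)]_{T_0}\le Cn^7a^M=o(1)$. So $f(z_M)=z_M$ on $T_0$, and the first estimate follows.

Suppose now that $z_i=o(1)$ on $T_0$, with $i\ge1$. By \eqref{crude}, $\int f_i(z_{i-1})\,d\bar\xi=o(1)$ on every subinterval. Up to $o(1)$, the path $z_{i-1}$ is a $C$-Lipschitz function of $\bar\xi$ if $i\ge2$, and an affine function if $i=1$. If $|z_{i-1}|\ge\delta$ somewhere, then $z_{i-1}$ has constant sign and $|z_{i-1}|\ge\delta/4$ on a subinterval of $\bar\xi$-length at least $c\delta$. For fixed $\delta$ and large $n$, this is a contradiction. Hence $z_{i-1}=o(1)$, and the second estimate follows by downward induction.
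\end{proof}

\subsection{Descent through the scales.}

Put $U(s,\ell)=[s-\ell/v,s+\ell/v]$ and $\ell_r=n^{-r\gamma}$. Call a time $s\in\bar\xi^{-1}[\xi^*-1,\xi^*+1]$ \emph{good} if $e(U(s,\ell))\le100\,\ell\,e(T)$ for all $\ell\le1$. By Vitali's covering lemma and superadditivity, the good times contain a set of measure at least $1/v$.

\begin{lem}\label{desc}
Let $s$ be good. Let $\varphi$ be supported within distance $10\ell_{J+1}$ of $\xi_s$, with $|\varphi^{(k)}|\le C_k\ell_{J+1}^{-k}$ for all $k$. Then
\[
\Big|\int_{U(s,\ell_J)}\varphi(\xi)\,dB^2\Big|\le n^{-100}.
\]
\end{lem}

\begin{proof}
\textit{Step 1: $\xi$ is nearly affine at each scale.} By \eqref{poin} and $v\ge cn$, the path $h$ differs from its chord on $U(s,\ell)$ by at most $C\ell^{H+1/2}n^{-5\gamma}$ in $1$-variation. So the mean slopes of $h^1$ on $U(s,\ell)$ and $U(s,\ell/2)$ differ by at most $Cv\ell^{H-1/2}n^{-5\gamma}$. These differences are summable over dyadic scales, and the slope on $U(s,1)$ is $v(1+O(n^{-5\gamma}))$.

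For $\ell\ge\ell_J\ge n^{-2H-\gamma}$, condition \eqref{par} gives $\|w\|_{U(s,\ell)}\le C(\ell/n)^\alpha\le C\ell n^{-5\gamma}$. Let $\tilde\xi$ be the affine function of slope $v$ equal to $\xi_s$ at $s$. We have shown that
\begin{equation}\label{straight}
[\xi-\tilde\xi]_{U(s,\ell_r)}\le C\ell_rn^{-5\gamma},\qquad1\le r\le J.
\end{equation}

\step{Step 2: induction.} We claim that
\begin{equation}\label{ind}
[z_{j_r}]_{U(s,\ell_r)}\le n^8(\ell_rn^{-2\gamma})^{j_r},\qquad1\le r\le J.
\end{equation}
For $r=1$ this is Lemma \ref{gap}. That lemma also lets us replace $f(z_i)$ by $z_i$ on $T_0$.

Assume \eqref{ind} for some $r$. Let $\varphi$ be as in the statement, but at scale $\ell_{r+1}$. Since $\ell_{r+1}\ge n^{-3}$, Young's inequality gives, for $k\le j_r+1$,
\begin{equation}\label{test}
\Big|\int_{U(s,\ell_r)}\varphi^{(k)}(\xi)\,z_{j_r}\,d\xi\Big|\le C\ell_{r+1}^{-j_r-2}\,n^8(\ell_rn^{-2\gamma})^{j_r}\le n^{15-\gamma j_r}.
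\end{equation}
By \eqref{straight}, $\varphi(\xi)$ vanishes near the ends of $U(s,\ell_r)$. So we may integrate by parts along the chain \eqref{ex} without boundary terms.

If $r<J$, doing so $k=j_r-j_{r+1}$ times gives
\[
\int_{U(s,\ell_r)}\varphi(\xi)\,z_{j_{r+1}}^2\,d\xi=(-1)^k\int_{U(s,\ell_r)}\varphi^{(k)}(\xi)\,z_{j_r}\,d\xi\le n^{-6j_{r+1}}.
\]
Take $a=\ell_{r+1}n^{-2\gamma}\ge n^{-3}$ and $\varphi=\varphi_0*\psi_a$. Here $\varphi_0$ is a cutoff at scale $\ell_{r+1}$, equal to $1$ within distance $2\ell_{r+1}$ of $\xi_s$. By \eqref{straight}, Lemma \ref{pos} applies with $G=f(z_{j_{r+1}})$, $U=U(s,\ell_r)$ and $U'=U(s,\ell_{r+1})$. It gives \eqref{ind} for $r+1$.

If $r=J$, integrating by parts $j_J+1$ times turns $\int\varphi(\xi)\,dz_0$ into $\pm\int\varphi^{(j_J+1)}(\xi)z_{j_J}d\xi$. Now \eqref{test} proves the lemma.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T3}.}

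Put $\ell=\ell_{J+1}\in[n^{-3},n^{-2H-\gamma}]$. Fix a smooth $\phi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Consider the dyadic grid of mesh $\tau\in[n^{-20}/2,n^{-20}]$. A \emph{marked interval} is a triple of grid points $s_0\le s_1<s_2$. To it we attach
\[
\Lambda=\int_{s_0}^{s_2}\phi\big((B^1_r-B^1_{s_1})/\ell\big)\,dB^2_r.
\]

For a good time $s$, choose $s_0,s_1,s_2$ within $\tau$ of $s-2\ell/v$, $s$ and $s+2\ell/v$. From $\|B\|_\alpha\le n^2$ we get $v\le2n^4$ and $|B^1_{s_1}-B^1_s|\le n^{-8}$. By \eqref{straight}, the integrand vanishes on the rest of $U(s,\ell_J)$. So Lemma \ref{desc} gives $|\Lambda|\le n^{-100}$.

Each of the intervals $T$ contains at least $1/(12\ell)$ good times at mutual distances at least $6\ell/v$, and there are at least $n/4$ such $T$. Put $\nu=\lceil n^{2H+1}\rceil$. We have shown that, outside the event in \eqref{borell}, $u_1\ge10n$ implies:

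\medskip\noindent$(*)$\quad $\|B^1\|_\alpha\le n^2$, and there are $\nu$ disjoint marked intervals with $|\Lambda|\le n^{-100}$ on each.

\medskip
Fix $\nu$ disjoint marked intervals, and condition on $B^1$ with $\|B^1\|_\alpha\le n^2$. The variables $\Lambda_1,\dots,\Lambda_\nu$ are Gaussian linear functionals of $B^2$. The $i$-th integrand equals $1$ on the grid cell starting at its marked point $s_1$. Let $k_i$ be the ramp on that cell. Then $\Lambda_i(k_j)=\delta_{ij}$ and $\|k_i\|\le Cn^{20}$. By the Cauchy-Schwarz inequality,
\[
\mathrm{Var}\Big(\sum_i\mu_i\Lambda_i\ \Big|\ B^1\Big)\ge\frac{|\mu|^4}{\|\sum_i\mu_ik_i\|^2}\ge n^{-44}|\mu|^2\qquad(\mu\in\R^\nu\setminus\{0\}).
\]
So the conditional density of $(\Lambda_i)$ is at most $n^{22\nu}$. There are at most $(3n^{20})^{3\nu}$ families of marked intervals. The probability of $(*)$ is therefore at most
\[
(3n^{20})^{3\nu}\,n^{22\nu}\,(2n^{-100})^\nu\le e^{-\nu}\le e^{-R^2/2}.
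\]
This proves \eqref{goal}, and with it Theorem \ref{T3}. \qed

\begin{thebibliography}{99}
\bibitem{BFO} F. Baudoin, Q. Feng, C. Ouyang. Density of the signature process of fBm. \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem{BNOT} F. Baudoin, E. Nualart, C. Ouyang, S. Tindel. On probability laws of solutions to differential systems driven by a fractional Brownian motion. \emph{Ann. Probab.} 44 (2016).
\bibitem{BOT} F. Baudoin, C. Ouyang, S. Tindel. Upper bounds for the density of solutions of stochastic differential equations driven by fractional Brownian motions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014).
\bibitem{BOZ15} F. Baudoin, C. Ouyang, X. Zhang. Varadhan estimates for rough differential equations driven by fractional Brownian motions. \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{BOZ16} F. Baudoin, C. Ouyang, X. Zhang. Smoothing effect of rough differential equations driven by fractional Brownian motions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016); arXiv:1304.4838.
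\bibitem{BAL} G. Ben Arous, R. L\'eandre. D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale II. \emph{Probab. Theory Related Fields} 90 (1991).
\bibitem{BKT} M. Besal\'u, A. Kohatsu-Higa, S. Tindel. Gaussian-type lower bounds for the density of solutions of SDEs driven by fractional Brownian motions. \emph{Ann. Probab.} 44 (2016).
\bibitem{BGW} H. Boedihardjo, X. Geng, S. Wang. Optimal tail estimates for differential equations driven by fractional Brownian motion. arXiv:2610.06152.
\bibitem{Bor} C. Borell. The Brunn-Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).
\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer, S. Tindel. Smoothness of the density for solutions to Gaussian rough differential equations. \emph{Ann. Probab.} 43 (2015).
\bibitem{CLL} T. Cass, C. Litterer, T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).
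\bibitem{Cie} Z. Ciesielski. On the isomorphisms of the spaces $H_\alpha$ and $m$. \emph{Bull. Acad. Polon. Sci.} 8 (1960).
\bibitem{FV} P. Friz, N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{GOT} X. Geng, C. Ouyang, S. Tindel. Precise local estimates for hypoelliptic differential equations driven by fractional Brownian motion. arXiv:1907.00171. See also \emph{Ann. Probab.} 50 (2022).
\bibitem{GW} X. Geng, S. Wang. Hitting probabilities for hypoelliptic differential equations driven by fractional Brownian motion. arXiv:2512.07202.
\bibitem{KS} S. Kusuoka, D. Stroock. Applications of the Malliavin calculus, III. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987).
\bibitem{LY} P. Li, S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156 (1986).
\bibitem{Mon} R. Montgomery. \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}. American Mathematical Society, 2002.
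\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger. Balls and metrics defined by vector fields I. \emph{Acta Math.} 155 (1985).
\bibitem{Pic} J. Picard. Representation formulae for the fractional Brownian motion. \emph{S\'eminaire de Probabilit\'es XLIII}, Springer, 2011.
\bibitem{SS} B. Stovall, B. Street. Coordinates adapted to vector fields: canonical coordinates. \emph{Geom. Funct. Anal.} 28 (2018); arXiv:1709.04528.
\bibitem{SJ} H. Sussmann, V. Jurdjevic. Controllability of nonlinear systems. \emph{J. Differential Equations} 12 (1972).
\bibitem{Tri} H. Triebel. \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}. European Mathematical Society, 2010.
\end{thebibliography}

\end{document}
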